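# Power Residues of Frobenius Traces for CM Elliptic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ be an elliptic curve with complex multiplication by $K$. A conjecture of Weston and Zaurova predicts how often the Frobenius trace $a_p(E)$ is an $m$-th power modulo $p$. Assuming only that $[K(\zeta_m):K]\le4$, we obtain

- a power-saving estimate for sums of power residue symbols of $a_p(E)$ over primes;
- the conjectured densities, for all Chebotarev conditions that are abelian over $K(\zeta_m)$.

This covers $m=4,5,8,10,12$ for every CM curve over $\mathbb Q$, and also $m=16,20,24$ for $y^2=x^3-x$. No hypothesis on short character sums is used. The conjecture remains open for larger degrees and for non-abelian conditions.

## Notation

- $\zeta_m$ is a primitive $m$-th root of unity, $\mathrm e(z)=e^{2\pi iz}$, and $N$ is the absolute norm.
- $\operatorname{avg}$ denotes an average over a finite set.
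- Each ring of integers is identified with some $\mathbb Z^f$ through a fixed integral basis containing $1$, and $|\cdot|$ is the Euclidean length.
- A *cell* of modulus $q$ and side $U$ in $\mathbb Z^f$ is a set $z+q\{0,\dots,U-1\}^f$.
- $H$ is a large parameter. A non-zero algebraic integer is *smooth* if its norm has no prime factor above $H^{1/2}$.
- $\delta$ and $C$ are small and large positive constants, which may change from line to line. Lengths of summation are rounded to integers.

# 1. Backgrounds: the conjecture and the theorems

## 1.1. Frobenius traces as power residues

Let $E/\mathbb Q$ have complex multiplication (CM) by an order in $K$, and let $w$ be the number of roots of unity in $K$. For a good prime $p$ put $a_p=p+1-|E(\mathbb F_p)|$. Ramakrishna asked whether $a_p$ is a cube modulo $p$ for infinitely many ordinary $p\equiv1\pmod 3$ (see [We05]), and one may ask the same for any exponent $m$.

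Since $a_p=0$ at the large inert primes, the natural primes to consider are those splitting completely in
$$L=K(\zeta_m).$$
Let $\mathcal C$ be a Chebotarev set of such primes. For $\nu\mid m$, write
$$\pi_m^\nu(x;\mathcal C)=|\{p\le x:\ p\in\mathcal C,\ a_p^{(p-1)/m}\text{ has order }\nu\text{ in }\mathbb F_p^\times\}|.$$
The case $\nu=1$ counts $m$-th powers.

## 1.2. The Weston–Zaurova conjecture

When $m\mid w$, classical reciprocity laws determine the residue symbol of $a_p$. This was worked out by T. Weston [We05] and by T. Weston and E. Zaurova [WZ09], and the resulting densities often differ from $1/m$. They predicted that there is no other source of bias. Put
$$m'=(m,w),\qquad \nu'=m'/(m/\nu,w).$$

**Conjecture 1.1** ([WZ09, Conjecture 3.1]). *For all $m$, all $\nu\mid m$ and all $\mathcal C$ as above,*
$$\pi_m^\nu(x;\mathcal C)=\frac{m'\varphi(\nu)}{m\,\varphi(\nu')}\,\pi_{m'}^{\nu'}(x;\mathcal C)+o\Big(\frac x{\log x}\Big).\tag{1.1}$$

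We call $\mathcal C$ *abelian over $L$* if it is defined by Frobenius conditions in a Galois extension of $\mathbb Q$ that is abelian over $L$. Examples are the set of all ordinary $p\equiv1\pmod m$ and its intersections with arithmetic progressions.

The first case with $m\nmid w$ is due to P. Koymans and P. V. Uttenthal [KU25]. They proved (1.1) for $m=3$ and $\mathcal C$ abelian over $L$, which answers Ramakrishna's question for CM curves. Their proof uses the spin of prime ideals, developed in [FI98], [FIMR13] and [KM19]. They also remarked that the method of [KM21] should treat general $m$, conditionally on conjectures for short character sums.

## 1.3. Our main results

**Theorem 1.2.** *Suppose $[K(\zeta_m):K]\le4$ and $\mathcal C$ is abelian over $K(\zeta_m)$. Then (1.1) holds for every $\nu\mid m$, with error term $O(x^{1-\delta})$ for some $\delta>0$.*

The degree condition holds in the following cases.

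| $K$ | $m$ |
|---|---|
| any | $1,2,3,4,5,6,8,10,12$ |
| $\mathbb Q(\sqrt{-1})$ | also $16,20,24$ |
| $\mathbb Q(\sqrt{-2})$ | also $16,24$ |
| $\mathbb Q(\sqrt{-3})$ | also $9,15,18,24,30$ |
| $\mathbb Q(\sqrt{-7})$ | also $7,14$ |

Theorem 1.2 follows from an estimate for residue symbols.

**Theorem 1.3.** *Suppose $[L:K]\le4$ and $m\nmid jw$. Let $\xi$ be a ray class character of $L$. There is $\delta>0$ such that*
$$\sum_{N\mathfrak P=p\le x}\Big(\frac{a_p}{\mathfrak P}\Big)_m^{j}\xi(\mathfrak P)\ll x^{1-\delta},$$
*where $\mathfrak P\nmid m$ runs over the primes of $L$ of degree one.*

The densities for $m'$ are computed in [WZ09], so Theorem 1.2 gives explicit statements. Denote by $d_m(E)$ the density, among ordinary primes $p\equiv1\pmod m$, of those for which $a_p$ is an $m$-th power modulo $p$.

**Corollary 1.4.** *If $K\neq\mathbb Q(\sqrt{-1}),\mathbb Q(\sqrt{-3})$, then $d_m(E)=1/m$ for $m=4,5,8,12$.*

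**Corollary 1.5.** *For $E:y^2=x^3-x$ we have $d_m(E)=1/m$ for $m=5,10,12,20$, and $d_m(E)=2/m$ for $m=8,16,24$.*

We now compare our approach with the earlier ones. As in [FIMR13] and [KU25], Vinogradov's method reduces Theorem 1.3 to linear and bilinear sums, and the linear sums are the difficult part. They run over $\alpha\in\mathcal O_L$ with $|\alpha|\ll H$. The method of [FIMR13] and [KM21] restricts the symbol to the lines $\alpha+\mathbb Z$, where reciprocity turns it into a Dirichlet character. When $[L:K]=4$, this gives sums of length $H$ to moduli of size about $H^{12}$, far outside the range of Burgess. Our treatment differs in three respects.

- We use lines $\alpha+\mathbb Z\beta$ in many directions $\beta$.
- We keep only the lines whose modulus is smooth. On these, the $q$-analogue of van der Corput's method, due to D. R. Heath-Brown [HB78] and S. W. Graham and C. J. Ringrose [GR90], gives cancellation.
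- We show that these lines, suitably weighted, cover the range of $\alpha$ almost uniformly. The other lines never have to be estimated.

The averaging over directions is close in spirit to the concatenation arguments of [TZ16] and [GS24]. The lattice counting in Section 3.2 is of the kind used by J. Maynard [Ma20] for incomplete norm forms.

# 2. Residue symbols and reciprocity

In this part we extend the symbol in Theorem 1.3 to all ideals, estimate the bilinear sums, and study the symbol along a line. From now on $E,m,j,\xi$ are as in Theorem 1.3, and constants may depend on them.

## 2.1. Initial transformations

Since $m\nmid jw$, we have $\zeta_m^j\notin K$. Thus $L$ is a totally complex abelian field of degree $n\in\{4,6,8\}$. Let $\iota$ be complex conjugation and put
$$S=\iota\operatorname{Gal}(L/K).$$
Define $t(\sigma)$ by $\sigma\zeta_m=\zeta_m^{t(\sigma)}$. Some element of $\operatorname{Gal}(L/K)$ moves $\zeta_m^j$, so we may fix $\sigma_0\in S\setminus\{\iota\}$ with
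$$j\,(1+t(\sigma_0^{-1}))\not\equiv0\pmod m.\tag{2.1}$$

**Lemma 2.1.** *One can write $S\setminus\{\iota\}=\{\sigma_1^{\pm1},\dots,\sigma_s^{\pm1}\}$, where $\sigma_1$ has order $2$, $4$ or $6$, and each $\sigma_i$ with $i\ge2$ is an involution outside $\langle\sigma_1,\dots,\sigma_{i-1}\rangle$.*

*Proof.* If $\operatorname{Gal}(L/K)=\langle\tau\rangle$ has order $2$ or $3$, take $\sigma_1=\iota\tau$. If it is cyclic of order $4$, take $\sigma_1=\iota\tau$ and $\sigma_2=\iota\tau^2$. If it is the Klein group $\{1,\tau_1,\tau_2,\tau_3\}$, take $\sigma_i=\iota\tau_i$. ∎

After an isogeny, $E$ has CM by $\mathcal O_K$. By Deuring's theorem [Si94, Chapter II, §§9–10], there is a Hecke character $\psi$ of $K$ with the following properties:

- $\psi(\mathfrak a)$ generates $\mathfrak a$;
- $\psi((z))=z$ for $z\equiv1$ modulo the conductor;
- $a_p=\psi(\mathfrak p)+\overline{\psi(\mathfrak p)}$ for good split primes $p=\mathfrak p\bar{\mathfrak p}$.

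Fix integral ideals $\mathfrak c$ representing the ideal classes of $L$. Choose a positive integer $M$ divisible by all of them, by $m$, by the discriminant of $L$, and by the conductors of $E$, $\psi$ and $\xi$. Call $\alpha\in\mathcal O_L$ *admissible* if $\operatorname{ord}_{\mathfrak p}\alpha\le\operatorname{ord}_{\mathfrak p}M$ for all primes $\mathfrak p\mid M$ of $L$. Fix a power $M_1$ of $M$ so large that the following holds: if $\alpha$ is admissible and $\alpha'\equiv\alpha\pmod{M_1}$, then at each $\mathfrak p\mid M$ the quotient $\alpha'/\alpha$ is a local $m$-th power congruent to $1$ modulo $M$.

For primes $\mathfrak l\nmid M$ of $L$ we abbreviate $(\frac\cdot{\mathfrak l})=(\frac\cdot{\mathfrak l})_m^j$, with value $0$ on $\mathfrak l$. We extend this multiplicatively in the lower entry, ignoring the primes dividing $M$ and reading $0^0$ as $1$. For $u,v\in L^\times$ of orders $a,b$ at $\mathfrak l$, put
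$$\{u,v\}_{\mathfrak l}=\Big(\frac{(-1)^{ab}u^bv^{-a}}{\mathfrak l}\Big).$$
We use Hilbert's reciprocity law [Ne99, Chapter VI, §8] in the following form:

**(R)** *The product $\prod_{\mathfrak l\nmid M}\{u,v\}_{\mathfrak l}$ depends only on the classes of $u,v$ in $L_{\mathfrak p}^\times/L_{\mathfrak p}^{\times m}$ for $\mathfrak p\mid M$.*

Following [KU25], for an ideal $\mathfrak a$ of $L$ prime to $M$ we define
$$\Psi(\mathfrak a)=\overline{\psi(N_{L/K}\mathfrak a)},\qquad[\mathfrak a]=\Big(\frac{\Psi(\mathfrak a)}{\mathfrak a}\Big),$$
and we put $[\mathfrak a]=0$ otherwise. Note that $\Psi(\mathfrak a)\mathcal O_L=\prod_{\sigma\in S}\sigma\mathfrak a$. If $N\mathfrak P=p\nmid M$, then $a_p\equiv\Psi(\mathfrak P)\pmod{\mathfrak P}$, so $[\mathfrak P]$ is the symbol in Theorem 1.3. Finally, put
$$g(\alpha)=\prod_{\sigma\in S}\Big(\frac{\sigma\alpha}{\alpha}\Big).$$

**Lemma 2.2.** *If $(\alpha)=\mathfrak a\mathfrak c$ with $\mathfrak a$ prime to $M$, then $[\mathfrak a]\xi(\mathfrak a)=\omega\, g(\alpha)$, where $\omega$ is a root of unity depending only on $\mathfrak c$ and $\alpha\bmod M_1$.*

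*Proof.* We have $\Psi(\mathfrak a)=\kappa\prod_{\sigma\in S}\sigma\alpha$, where $\kappa$ is a unit outside $M$. By the choice of $M_1$, both $\kappa$ and $\xi(\mathfrak a)$ depend only on $\mathfrak c$ and $\alpha\bmod M_1$. By (R), so does $(\frac\kappa{\mathfrak a})=\prod_{\mathfrak l\nmid M}\{\kappa,\alpha\}_{\mathfrak l}$. ∎

## 2.2. Bilinear sums

The next argument follows the pattern of [FI98] and [FIMR13].

**Proposition 2.3.** *There is $\delta>0$ such that, for $|u_{\mathfrak a}|,|v_{\mathfrak b}|\le1$ and any $\varepsilon>0$,*
$$\Sigma:=\sum_{N\mathfrak a\le X}\sum_{N\mathfrak b\le Y}u_{\mathfrak a}v_{\mathfrak b}[\mathfrak a\mathfrak b]\ll(XY)^{1+\varepsilon}\min(X,Y)^{-\delta}.$$

*Proof.* Assume $X\ge Y$ and that all ideals are prime to $M$. We have $[\mathfrak a\mathfrak b]=[\mathfrak a][\mathfrak b]\chi_{\mathfrak b}(\mathfrak a)$ with
$$\chi_{\mathfrak b}(\mathfrak a)=\Big(\frac{\Psi(\mathfrak b)}{\mathfrak a}\Big)\Big(\frac{\Psi(\mathfrak a)}{\mathfrak b}\Big).$$
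This is completely multiplicative in $\mathfrak a$, and vanishes exactly when $\mathfrak a$ is not prime to $\Psi(\mathfrak b)$. For $\alpha\equiv1\pmod{M_1}$ prime to $\Psi(\mathfrak b)$, (R) and Galois conjugation give
$$\chi_{\mathfrak b}((\alpha))=\prod_{\sigma\in S}\Big(\frac\alpha{\sigma\mathfrak b}\Big)^{1+t(\sigma^{-1})}.$$
Hence $\chi_{\mathfrak b}$ is a ray class character modulo $M_1\Psi(\mathfrak b)$.

Suppose some prime $p$ divides $N(\mathfrak b\mathfrak b')$ exactly once, and let $\mathfrak l\mid\mathfrak b\mathfrak b'$ lie above $p$. Then $p$ splits completely, and $\chi_{\mathfrak b}\overline{\chi_{\mathfrak b'}}$ is ramified at $\sigma_0\mathfrak l$ by (2.1). Counting lattice points in residue classes, its sum over $N\mathfrak a\le X'$ is $O(Y^CX'^{\,1-1/n})$. The remaining pairs have squarefull $N(\mathfrak b\mathfrak b')$, and there are $O(Y^{1+\varepsilon})$ of them.

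Apply Hölder's inequality with exponent $k$ in $\mathfrak b$. Expand the $k$-th power of the inner sum as a sum over ideals of norm at most $X^k$, and apply Cauchy's inequality in that variable. We get
$$|\Sigma|^{2k}\ll X^{k+\varepsilon}Y^{2k-2}\big(YX^k+Y^{C+2}X^{k-k/n}\big).$$
Any fixed integer $k\ge n(C+1)$ gives the result. ∎

## 2.3. The symbol along a line

For $\alpha,\beta\in\mathcal O_L$ put
$$\Delta_\sigma=\Delta_\sigma(\alpha,\beta)=\beta\,\sigma\alpha-\alpha\,\sigma\beta.$$
This is unchanged by $\alpha\mapsto\alpha+\beta$, and $\Delta_{\sigma^{-1}}=-\sigma^{-1}\Delta_\sigma$.

**Lemma 2.4.** *Suppose $\alpha$ is admissible, $M_1\mid\beta$, and $\Delta_\sigma\neq0$ for all $\sigma\in S$. Then for $x\in\mathbb Z$,*
$$g(\alpha+x\beta)=\omega\prod_{p\nmid M}f_p(x),$$
*where $\omega$ is a root of unity independent of $x$, $|f_p|\le1$, and $f_p$ has period $p$. If $p\nmid N\beta$, then*
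$$f_p(x)=\prod_{\sigma\in S}\prod_{\mathfrak l\mid p}\Big(\frac{\alpha+x\beta}{\mathfrak l}\Big)^{\operatorname{ord}_{\mathfrak l}\Delta_\sigma}.\tag{2.2}$$

*Proof.* Fix $\sigma$, and write $A=\alpha+x\beta$ and $\kappa=\Delta_\sigma/\beta$. Then
$$\sigma A=\kappa+A\,\sigma\beta/\beta.\tag{2.3}$$
By (R), $\prod_{\mathfrak l\nmid M}\{\kappa,A\}_{\mathfrak l}$ is independent of $x$. Hence $(\frac{\sigma A}A)$ is a fixed root of unity times $\prod_{\mathfrak l\nmid M}\phi_{\mathfrak l}(x)$, where
$$\phi_{\mathfrak l}(x)=\Big(\frac{\sigma A}{\mathfrak l}\Big)^{\operatorname{ord}_{\mathfrak l}A}\{\kappa,A\}_{\mathfrak l}^{-1}.$$

**Case I: $\mathfrak l\nmid\beta$.** If $\mathfrak l\nmid A$, then $\phi_{\mathfrak l}=(\frac A{\mathfrak l})^{\operatorname{ord}_{\mathfrak l}\Delta_\sigma}$. If $\mathfrak l\mid A$, then $\sigma A\equiv\kappa\pmod{\mathfrak l}$ by (2.3). So $\phi_{\mathfrak l}=1$ when $\mathfrak l\nmid\Delta_\sigma$, and $\phi_{\mathfrak l}=0$ when $\mathfrak l\mid\Delta_\sigma$. The same formula therefore holds.

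**Case II: $b=\operatorname{ord}_{\mathfrak l}\beta\ge1$.** Let $\mathfrak l\mid p$. Replacing $x$ by $x+p$ preserves $A\bmod\mathfrak l^{b+1}$ and $\sigma A\bmod\mathfrak l$. If $\operatorname{ord}_{\mathfrak l}A\le b$, these two classes determine $\phi_{\mathfrak l}$. If $\operatorname{ord}_{\mathfrak l}A>b$, then $\sigma A\equiv\kappa\pmod{\mathfrak l}$, so $\phi_{\mathfrak l}$ is $0$ or $1$ according as $\mathfrak l$ divides $\sigma A$ or not. Thus $\phi_{\mathfrak l}$ has period $p$.

Multiplying over $\sigma$ and over $\mathfrak l\mid p$ proves the lemma. ∎

Let $\ell\nmid M$ be a prime splitting completely in $L$. We say that $(\alpha,\beta)$ is *$\ell$-special* if $\ell\nmid N\beta$ and there is $\mathfrak l_0\mid\ell$ such that, for $\sigma\in S$ and $\mathfrak l\mid\ell$,
$$\operatorname{ord}_{\mathfrak l}\Delta_\sigma=\begin{cases}1,&(\sigma,\mathfrak l)=(\sigma_0,\mathfrak l_0)\text{ or }(\sigma_0^{-1},\sigma_0^{-1}\mathfrak l_0),\\0,&\text{otherwise.}\end{cases}$$

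**Proposition 2.5.** *Suppose $\alpha$ is admissible, $M_1\mid\beta$, and $|\alpha|,|\beta|\le H^2$. Suppose also that $(\alpha,\beta)$ is $\ell$-special with $\ell\le H^{1/8}$, and that $\beta,\Delta_{\sigma_1},\dots,\Delta_{\sigma_s}$ are smooth. Then*
$$\operatorname*{avg}_{0\le x<H^{3/4}}g(\alpha+x\beta)\ll\ell^{-\delta}.$$

*Proof.* We examine the factors in Lemma 2.4.

First let $p>H^{1/2}$. Only $\sigma=\iota$ contributes to (2.2), and it does so for $O(1)$ primes $p$. These factors are essentially constant, as in the field lowering of [KM19] and [KU25]. Indeed, put $\mu=\alpha/\beta+x$, and let $\mathfrak l\mid(p,\Delta_\iota)$. Then $\iota\mu\equiv\mu$ modulo $\mathfrak l$ and modulo $\iota\mathfrak l$. Suppose $\mu\not\equiv0\pmod{\mathfrak l}$.

- If $\iota\mathfrak l\ne\mathfrak l$, then $(\frac\mu{\mathfrak l})$ and $(\frac\mu{\iota\mathfrak l})$ are complex conjugates and occur with the same exponent.
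- If $\iota\mathfrak l=\mathfrak l$, then the residue field is $\mathbb F_{q^2}$ with $m\mid q+1$, and $\mu$ reduces into $\mathbb F_q^\times$. Hence $(\frac\mu{\mathfrak l})=1$.

So $f_p$ is constant outside $O(1)$ classes modulo $p$. Removing all these factors costs $O(H^{-1/2})$.

Next, $\alpha/\beta$ is congruent to the same integer $a$ modulo $\mathfrak l_0$ and modulo $\sigma_0^{-1}\mathfrak l_0$, because $\mathfrak l_0\mid\Delta_{\sigma_0}$. Thus $f_\ell(x)$ is a constant multiple of $\chi(x+a)$, where $\chi=(\frac\cdot{\mathfrak l_0})^{1+t(\sigma_0^{-1})}$. By (2.1), $\chi$ is a non-principal character modulo $\ell$.

The remaining primes with $f_p\ne1$ are at most $H^{1/2}$, and their product is at most $H^C$. Group them into a fixed number $k$ of products $q_1,\dots,q_k\le H^{1/2}$. Replace $x$ by $x+q_1h_1+\dots+q_kh_k$ and average over $0\le h_i<\ell$, at a cost of $O(\ell H^{-1/4})$. For fixed $x$, the factor of period $q_i$ is independent of $h_i$. Hence $k$ applications of Cauchy's inequality bound the $2^k$-th power of the absolute value of the $h$-average by
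$$\operatorname*{avg}_{d\in\mathbb F_\ell^k}\ \operatorname*{avg}_{y\in\mathbb F_\ell}\ \prod_{I\subseteq\{1,\dots,k\}}\chi_I\Big(y+\sum_{i\in I}d_i\Big),$$
where $\chi_I$ is $\chi$ or $\bar\chi$ according to the parity of $|I|$. For all but a proportion $O(1/\ell)$ of the vectors $d$, the $2^k$ shifts are distinct. Weil's bound then shows that the inner average is $O(\ell^{-1/2})$. ∎

# 3. Weights supported on smooth integers

To apply Proposition 2.5 we need weights that live on smooth integers and have mean $1$ on every large cell. For an involution $\sigma$, the quantity $\Delta_\sigma$ ranges over a multiple of a lattice in the fixed field. For $\sigma$ of larger order, it satisfies a trace condition. We treat the two situations in turn.

We use Minkowski's theorems and two standard counts. Let $\Lambda$ be a lattice of rank $k$ with successive minima $\lambda_1\le\dots\le\lambda_k$. The number of points of a translate of $\Lambda$ in a cube or ball of size $U$ is
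$$\frac{\mathrm{vol}}{\operatorname{covol}\Lambda}+O\big((U/\lambda_1)^{k-1}+1\big),\tag{3.1}$$
and for $U\gg\lambda_k$ it is
$$\frac{\mathrm{vol}}{\operatorname{covol}\Lambda}\big(1+O(\lambda_k/U)\big).\tag{3.2}$$

## 3.1. The full ring of integers

Put $Z=H^{1/10}$. Let $F$ be a subfield of $L$ of degree $f$, and fix $J\ge1$. Let $\mathcal D_{F,J}$ be the set of products of $J$ principal prime ideals of $F$ of degree one, lying over distinct rational primes in $(Z,2Z]$. By the prime ideal theorem,
$$s_{F,J}:=\sum_{\mathfrak d\in\mathcal D_{F,J}}\frac1{N\mathfrak d}\asymp(\log H)^{-J}.$$
Define $v_{F,J}(0)=0$ and
$$v_{F,J}(z)=s_{F,J}^{-1}\,|\{\mathfrak d\in\mathcal D_{F,J}:\mathfrak d\mid z\}|\qquad(0\ne z\in\mathcal O_F).$$
For $|z|\le H^2$ we have $0\le v_{F,J}(z)\ll(\log H)^J$.

**Lemma 3.1.** *On a cell of $\mathcal O_F$ of modulus $q\le Z$ and side $U\ge Z^{J/f}$, the mean of $v_{F,J}$ is $1+O(Z^{J/f}/U)$.*

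*Proof.* Each $\mathfrak d$ is prime to $q$, and all its successive minima are $\asymp Z^{J/f}$. Apply (3.2) and sum over $\mathfrak d$. Omitting $z=0$ changes the mean by $O(Z^J/U^f)$. ∎

## 3.2. Integers of relative trace zero

Let $\sigma\in\operatorname{Gal}(L/\mathbb Q)$ have order $r\ge4$, and let $F$ be its fixed field, of degree $f=n/r$. Write $\operatorname{Tr}=\operatorname{Tr}_{L/F}$ and
$$V=\{z\in\mathcal O_L:\operatorname{Tr}z=0\}.$$
This lattice has rank $k=n-f$, and we fix a basis of it.

Put $D=H^{7/10}$. For each $\mathfrak d\in\mathcal D_{L,7n}$, choose a generator $\gamma_{\mathfrak d}$ all of whose conjugates have absolute value $\asymp D$. Define
$$\tilde v(z)=s_{L,7n}^{-1}\sum_{\mathfrak d\in\mathcal D_{L,7n},\ \mathfrak d\mid z}v_{L,3n-1}(z/\gamma_{\mathfrak d}).$$

**Lemma 3.2.** *There is $c>0$ with the following properties.*

1. *For $|z|\le H^{1+c}$ we have $0\le\tilde v(z)\ll(\log H)^C$, and $\tilde v(z)\neq0$ only if $z$ is smooth.*
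2. *Let $\mathcal K$ be a cell of $V$ inside $|z|\le H^{1+c}$, of modulus $Q\le H^c$ and side $U\ge H^{1-c}$. Then the mean of $\tilde v$ on $\mathcal K$ is $1+O(H^{-c})$.*

*Proof.* If $\tilde v(z)\ne0$, then $(z)$ is a product of $10n-1$ primes of norm at most $2Z$ and an ideal of norm $O(H^{1/10+nc})$. This gives the first assertion.

For the second, write $X\lesssim Y$ for $X\ll H^{Cc}Y$, with $C$ independent of $c$.

**Step 1: the mean of $v_{L,7n}$.** Let $\mathfrak d\in\mathcal D_{L,7n}$. No prime factor of $\mathfrak d$ contains $V$, and these primes have degree one and distinct norms. Hence $V\cap\mathfrak d$ has index $N\mathfrak d$ in $V$. Its first minimum satisfies $\lambda(\mathfrak d)\ll D^{n/k}\le H^{14/15}$.

A non-zero vector of length at most $H$ lies in $O(1)$ of the ideals $\mathfrak d$. So $O(\Lambda^k)$ of them have $\lambda(\mathfrak d)\le\Lambda$. By (3.1) and dyadic summation,
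$$\sum_{\mathfrak d}\Big|\,|\mathcal K\cap\mathfrak d\setminus\{0\}|-\frac{U^k}{N\mathfrak d}\Big|\ll\sum_{\mathfrak d}\Big(\frac U{\lambda(\mathfrak d)}\Big)^{k-1}\ll U^{k-1}H^{14/15}.$$
Thus $v_{L,7n}$ has mean $1+O(H^{-c})$ on $\mathcal K$.

**Step 2: separation of variables.** Put $h(\rho)=v_{L,3n-1}(\rho)-1$ for $\rho\ne0$, and $h(0)=0$. Then
$$\sum_{z\in\mathcal K}(\tilde v-v_{L,7n})(z)=s_{L,7n}^{-1}\sum_{\mathfrak d,\rho:\ \gamma_{\mathfrak d}\rho\in\mathcal K}h(\rho).$$
Here $|\rho|\le R$ for some $R\asymp H^{3/10+c}$.

Split $\gamma$ and $\rho$ into classes modulo $Q$, and into cubes of sides $DH^{-10c}$ and $RH^{-10c}$. This gives $\lesssim1$ pairs of pieces. Within one pair, any two products $\gamma\rho$ lying in $V$ differ by a vector of $QV$ of length $O(H^{1-9c})$. So either all these products lie in $\mathcal K$, or none do, or all lie in the residue class of $\mathcal K$ and within $O(H^{1-9c})$ of its boundary. The pairs of the last kind contribute $O(U^kH^{-7c})$ in total.

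It therefore suffices to show that, for any pair of pieces $\mathcal A,\mathcal R$,
$$\Sigma:=\sum_{\gamma\in\mathcal A}\ \sum_{\rho\in\mathcal R,\ \operatorname{Tr}\gamma\rho=0}h(\rho)\lesssim H^{k-c_0},\tag{3.3}$$
with $c_0>0$ independent of $c$. By Cauchy's inequality,
$$\Sigma^2\ll D^n\sum_{\rho,\rho'\in\mathcal R}h(\rho)h(\rho')\mathcal N(\rho,\rho'),\tag{3.4}$$
where $\mathcal N(\rho,\rho')$ counts the non-zero vectors of length at most $CD$ in
$$\Lambda_{\rho,\rho'}=\{\gamma\in\mathcal O_L:\operatorname{Tr}\gamma\rho=\operatorname{Tr}\gamma\rho'=0\}.$$

**Step 3: degenerate pairs.** Let $\Pi\subset L$ be an $F$-subspace of dimension $a$, spanned by integers of length at most $R$. The lattice $\Pi\cap\mathcal O_L$ is an $\mathcal O_F$-module, so its successive minima form $a$ blocks of $f$ comparable numbers. Hence $\Pi$ has an $F$-basis $u_1,\dots,u_a\in\mathcal O_L$ with $|u_i|\ll R$ and
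$$\operatorname{covol}(\Pi\cap\mathcal O_L)\asymp\prod_i|u_i|^f,\qquad|\{\rho\in\Pi\cap\mathcal O_L:|\rho|\le R\}|\ll\prod_i(R/|u_i|)^f.\tag{3.5}$$

First consider non-zero $\rho,\rho'$ on a common line $Fu_1$, with $|u_1|\asymp\Lambda$. Since $\gamma u_1\in V\setminus\{0\}$, the divisor bound gives $\lesssim(D\Lambda)^k$ choices for $(\gamma,u_1)$. Each has $O((R/\Lambda)^{2f})$ pairs $(\rho,\rho')$. As $k\ge2f$, the $F$-dependent pairs contribute
$$\lesssim D^n(DR)^k\lesssim H^{2k-1/5}$$
to (3.4).

For an independent pair, put $\mathfrak h=\operatorname{covol}\Lambda_{\rho,\rho'}$. This lattice is the orthogonal complement in $\mathcal O_L$ of $\Pi=F\rho+F\rho'$ for the absolute trace form. Hence $\mathfrak h\asymp\operatorname{covol}(\Pi\cap\mathcal O_L)\ll R^{2f}$. By (3.5), there are $\lesssim\Lambda^r$ planes with $\mathfrak h\asymp\Lambda$, and each contains $O(R^{4f}\Lambda^{-2})$ pairs. Therefore
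$$\sum_{\rho,\rho':\ \mathfrak h\le\Lambda}\frac1{\mathfrak h}\lesssim R^{4f}\Lambda^{r-3}=R^{2k}\Big(\frac\Lambda{R^{2f}}\Big)^{r-3}.\tag{3.6}$$

Cramer's rule over $F$ shows that $\Lambda_{\rho,\rho'}$ has $n-2f$ independent vectors of length $O(R^2)$. So (3.2) gives
$$\mathcal N(\rho,\rho')=C'D^{n-2f}\,\mathfrak h^{-1}\big(1+O(R^2/D)\big)$$
for a constant $C'$. Since $R^2/D\lesssim H^{-1/10}$, (3.6) shows that the error term contributes $\lesssim H^{2k-1/10}$ to (3.4).

**Step 4: the main term.** Let $A$ be the $2f\times n$ integer matrix of the map $\gamma\mapsto(\operatorname{Tr}\gamma\rho,\operatorname{Tr}\gamma\rho')$. Its entries are linear in $(\rho,\rho')$. We have $\mathfrak h=\mathcal G/\mathcal J$, where $\mathcal G\ll R^{2f}$ is the length of the vector of maximal minors of $A$, and
$$\mathcal J=[\mathbb Z^{2f}:A\mathbb Z^n]=|\{\theta\in(\mathbb Q/\mathbb Z)^{2f}:\theta A=0\}|.$$
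Put $Y=H^{c_1}$, with $c_1>0$ small. Let $\mathcal J'$ count only the $\theta$ of order at most $Y$, and define, for all pairs,
$$\Phi(\rho,\rho')=\frac{\mathcal J'}{\max(\mathcal G,R^{2f}/Y)}.$$
For independent pairs $0\le\Phi\le1/\mathfrak h$, with equality unless $\mathfrak h\ll R^{2f}/Y$. By (3.6) and $r\ge4$, replacing $1/\mathfrak h$ by $\Phi$ changes $\sum h(\rho)h(\rho')/\mathfrak h$ by $\lesssim R^{2k}/Y$. By (3.5) there are $\lesssim R^n$ dependent pairs, so restoring them costs $\lesssim Y^CR^{2k-n}$.

Now fix $\rho'$ and $\theta$. The condition $\theta A=0$ depends only on $\rho$ modulo the order of $\theta$. The function $1/\max(\mathcal G,R^{2f}/Y)$ has Lipschitz constant $O(Y^2R^{-2f-1})$ in $\rho$. Apart from $\lesssim YH^{-1/200}R^n$ points, we can cut $\mathcal R$ into cells of modulus $Q\operatorname{ord}(\theta)$ and side $H^{3/10-1/200}$. By Lemma 3.1 and $n\le 8$, the mean of $h$ on each cell is $O(H^{-1/200})$. Summing over $\rho'$ and $\theta$,
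$$\sum_{\rho,\rho'\in\mathcal R}h(\rho)h(\rho')\Phi(\rho,\rho')\lesssim Y^CH^{-1/200}R^{2k}.$$
Choose $c_1$ so small that $Y^{C+1}\le H^{1/200}$. Then (3.4) gives $\Sigma^2\lesssim H^{2k-c_1}$, which proves (3.3). Taking $c$ small enough completes the proof. ∎

# 4. Covering by smooth lines

In this part we show that the lines with $\Delta_{\sigma_1},\dots,\Delta_{\sigma_s}$ all smooth cover a ball almost uniformly.

## 4.1. Averages along lines and over cells

For a finitely supported function $h$ on $\mathbb Z^f$, write
$$\mathsf L_{u,T}h(z)=\operatorname*{avg}_{0\le x<T}h(z+xu),\qquad\mathsf C_{q,U}h(z)=\operatorname*{avg}_{y\in[0,U)^f}h(z+qy).$$
The next lemma says that a function with small averages over cells has small averages along most lines.

**Lemma 4.1.** *Fix a homogeneous polynomial map $u_0:\mathbb Z^n\to\mathbb Z^f$ of degree $1$ or $2$, whose coefficient vectors are integral and span $\mathbb Q^f$. There is a constant $C$ with the following property. Let $P$ be large, $B\ge P^2$ and $U\le T/P^C$. Let $u:\mathbb Z^n\to\mathbb Z^f$ be a polynomial map whose top-degree part is $au_0$, for an integer $1\le a\le P$. Then*
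$$\operatorname*{avg}_{y\in[0,B)^n}\sum_z|\mathsf L_{u(y),T}h(z)|^2\ll\frac1P\sum_z|h(z)|^2+\sum_{q\le P^C}\sum_z|\mathsf C_{q,U}h(z)|^2.$$

*Proof.* By Parseval's identity, the left side is $\int_{(\mathbb R/\mathbb Z)^f}|\hat h(\theta)|^2\mu(\theta)\,d\theta$, where
$$\mu(\theta)=\operatorname*{avg}_y\Big|\operatorname*{avg}_{0\le x<T}\mathrm e(x\,\theta\cdot u(y))\Big|^2\le1.$$
We have $\mu(\theta)\ll1/P$, unless $\theta\cdot u(y)$ is within $P/T$ of an integer for a proportion at least $1/P$ of the $y$.

In the latter case, some cube of side $b=2^{n+2}P$ contains more than $2b^{n-1}$ such $y$. A non-zero polynomial of degree at most $2$ has at most $2b^{n-1}$ zeros in this cube. Translate the cube to the origin, which leaves the top-degree part of $u$ unchanged. We may then select points on which the monomials of degree at most $2$ form an invertible integer matrix with entries $O(P^2)$.

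By Cramer's rule, its determinant times any coefficient of $\theta\cdot u$ is within $P^{O(1)}/T$ of an integer. The hypothesis on $u_0$ now gives $1\le q\le P^C$ such that $q\theta$ is within $P^{O(1)}/T$ of $\mathbb Z^f$. For $C$ large, the Fourier multiplier of $\mathsf C_{q,U}$ has absolute value at least $1/2$ at $\theta$. A second use of Parseval's identity finishes the proof. ∎

## 4.2. The weight of a line

Fix a sufficiently small $\eta>0$, and put
$$B=H^\eta,\qquad P_1=H^{\eta^2},\qquad P=H^{\eta^3}.$$
Given $q_0\le P$ and a class $b\in\mathcal O_L/q_0$, choose a cell $\mathcal B_b$ of modulus $q_0$ and side $B$ in this class, such that all conjugates of all $\beta\in\mathcal B_b$ have absolute value $\asymp q_0B$. It suffices to translate a cell near the origin by a large constant multiple of the integer $q_0B$.

We define a weight $W_i(\alpha,\beta)$ for each $\sigma_i$ in Lemma 2.1.

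- If $\sigma_i$ is an involution, let $F$ be its fixed field and $f=n/2$. By Lemma 2.1, there is a non-zero $\epsilon_i\in\mathcal O_L$ fixed by $\sigma_1,\dots,\sigma_{i-1}$, with $\sigma_i\epsilon_i=-\epsilon_i$. Then $\epsilon_i\Delta_{\sigma_i}\in\mathcal O_F$, and we put
$$W_i=v_{F,10f-1}(\epsilon_i\Delta_{\sigma_i}).$$
- If $i=1$ and $\sigma_1$ has order at least $4$, we put
$$W_1=\tilde v\Big(\frac{(N\beta)^2}{\beta\,\sigma_1\beta}\Delta_{\sigma_1}\Big).$$
The argument equals $(N\beta)^2(\sigma_1-1)(\alpha/\beta)$, so it lies in $V$.

Let $W=W_1\cdots W_s$. Then $W(\alpha+\beta,\beta)=W(\alpha,\beta)$. For $|\alpha|\ll H$ and $\beta\in\mathcal B_b$, we have $0\le W\ll(\log H)^C$, and $W\ne0$ only if every $\Delta_{\sigma_i}$ is smooth. For involutions this holds because the cofactor has norm $O(H^{1/10}(q_0B)^f)$. In the other case it is Lemma 3.2.

**Proposition 4.2.** *Let $\mathcal X=\{\alpha\in\mathcal O_L:|\alpha|\le C_0H\}$, with $C_0$ fixed. Uniformly in $q_0\le P$ and $b$,*
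$$\sum_{\alpha\in\mathcal X}\Big|\operatorname*{avg}_{\beta\in\mathcal B_b}W(\alpha,\beta)-1\Big|\ll H^nP^{-1/5}.$$

## 4.3. Proof of Proposition 4.2

In this proof we suppress powers of $\log H$. We write $\|G\|^2=H^{-n}\sum_\alpha|G(\alpha)|^2$, with the corresponding inner product. Fix $i$ and put
$$G_\beta(\alpha)=1_{\mathcal X}(\alpha)\,(W_i-1)\,W_1\cdots W_{i-1}.$$
These functions sum over $i$ to $1_{\mathcal X}(W-1)$. It therefore suffices to prove
$$\|\operatorname*{avg}_\beta G_\beta\|^2\ll P^{-1/2}.\tag{4.1}$$

We first show that $G_\beta$ has small averages over cells. With $U=H/B^3$ and $q\le P^C$, we claim
$$\operatorname*{avg}_\beta\|\mathsf C_{q,U}G_\beta\|^2\ll P^nP_1^{-1/2}.\tag{4.2}$$
Put $T_1=H/B^5$. Translating a cell of modulus $q$ and side $U$ by $qz$, with $|z|\ll T_1q_0B$, changes the mean of $G_\beta$ on it by $O(P/B)$. We may therefore insert an average over such translations.

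**Case I: $i=1$ and $\sigma_1$ has order $r\ge4$.** Let $e_1,\dots,e_k$ be the basis of $V$. Since $rV\subseteq(\sigma_1-1)\mathcal O_L$, we may fix $\tilde e_l\in\mathcal O_L$ with $(\sigma_1-1)\tilde e_l=re_l$.

Translate $\alpha$ by $q\beta\sum_ly_l\tilde e_l$ with $y\in[0,T_1)^k$. The argument of $\tilde v$ then runs through a cell of $V$ of modulus $qr(N\beta)^2$ and side $T_1$. For small $\eta$, Lemma 3.2 applies. So the average of $G_\beta$ over $y$ is $O(H^{-c})$, except for $O(H^n/B)$ points $\alpha$ near the boundary of $\mathcal X$. This proves (4.2).

**Case II: $\sigma=\sigma_i$ is an involution.** Translate $\alpha$ by $xq\epsilon_i\beta$ with $0\le x<T_1$. This preserves $W_1,\dots,W_{i-1}$. It changes $z=\epsilon_i\Delta_\sigma(\alpha,\beta)$ by $xu_\beta$, where
$$u_\beta=-2q\epsilon_i^2\,\beta\,\sigma\beta.$$
Let $h$ be the restriction of $v_{F,10f-1}-1$ to a ball of radius $Y\asymp Hq_0B$ containing all relevant $z$.

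Define an integral ideal $\mathfrak g_\beta$ of $F$ by $\mathfrak g_\beta^{-1}=\{a\in F:a\beta\in\mathcal O_L\}$. Two elements $\alpha$ give the same $z$ exactly when their difference lies in $\mathfrak g_\beta^{-1}\beta$. Each $z$ therefore arises from $O((H/q_0B)^fN\mathfrak g_\beta)$ elements of $\mathcal X$. Since $n=2f$,
$$\|\mathsf C_{q,U}G_\beta\|^2\ll\frac PB+\frac{N\mathfrak g_\beta}{Y^f}\sum_z|\mathsf L_{u_\beta,T_1}h(z)|^2.\tag{4.3}$$
We have $0\ne\beta\in\mathfrak g_\beta\mathcal O_L$. So the proportion of $\beta\in\mathcal B_b$ with $N\mathfrak g_\beta>P_1^{1/2}$ is
$$\ll q_0^n\sum_{N\mathfrak g>P_1^{1/2}}(N\mathfrak g)^{-2}\ll P^nP_1^{-1/2},$$
and we bound their contribution to (4.2) trivially.

For the others, write $\beta=\beta_0+q_0y$. The top-degree part of $u_\beta$ is $2qq_0^2\cdot(-\epsilon_i^2\,y\,\sigma y)$. Its coefficient vectors span $F$, because the relative norms do. Apply Lemma 4.1 with parameters $P_1$, $T_1$ and $U_1=H/B^6$. By Lemma 3.1, $h$ has mean $O(1/B)$ on every cell inside the ball with modulus at most $P_1^C$ and side $U_1$. For each such modulus, $O(Y^f/B)$ cells cross the boundary. Hence
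$$\operatorname*{avg}_\beta\sum_z|\mathsf L_{u_\beta,T_1}h(z)|^2\ll Y^f\Big(\frac1{P_1}+\frac{P_1^C}B\Big)\ll\frac{Y^f}{P_1}.$$
Together with (4.3), this proves (4.2).

We now deduce (4.1). Put $T=H/B^2$. Away from the boundary of $\mathcal X$, the function $G_{\beta'}$ is invariant under translation by $\beta'$. Therefore
$$\langle G_\beta,G_{\beta'}\rangle=\langle\mathsf L_{\beta',T}G_\beta,G_{\beta'}\rangle+O(P/B).$$
Lemma 4.1 with $u(y)=\beta_0+q_0y$, followed by (4.2), gives
$$\operatorname*{avg}_{\beta,\beta'}\|\mathsf L_{\beta',T}G_\beta\|^2\ll P^{-1}+P^{C+n}P_1^{-1/2}\ll P^{-1}.$$
Averaging the inner products over $\beta,\beta'$ and using Cauchy's inequality, we obtain (4.1). ∎

# 5. From smooth lines to Weston–Zaurova

We now combine the two previous constructions with Proposition 2.5 to estimate the linear sums, and then prove the results of Section 1.3.

## 5.1. Linear sums

**Proposition 5.1.** *There is $\delta>0$ such that, uniformly in the ideal $\mathfrak d$,*
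$$\sum_{N\mathfrak a\le X,\ \mathfrak d\mid\mathfrak a}[\mathfrak a]\xi(\mathfrak a)\ll X^{1-\delta}.$$

*Proof.* Treat each ideal class separately, writing $\mathfrak a\mathfrak c=(\alpha)$ and $H^n=XN\mathfrak c$. We may assume $N\mathfrak d\le H^{\eta^5}$, since the sum is always $O(X/N\mathfrak d)$.

There is a bounded set $\mathcal F\subset\mathbb R^n$ with Lipschitz parametrizable boundary, such that the points of $\mathcal O_L\cap H\mathcal F$ generate the principal ideals of norm at most $H^n$, each the same fixed number of times [La94, Chapter VI, §3]. Put $Q=M_1N\mathfrak d$. By Lemma 2.2, it suffices to estimate $\sum_\alpha G(\alpha)$ for
$$G(\alpha)=1_{H\mathcal F}(\alpha)\,\omega(\alpha)\,g(\alpha).$$
Here $\omega$ is periodic modulo $Q$, bounded by $1$, and supported on admissible elements.

Choose a prime $\ell\asymp H^{\eta^4}$ splitting completely in $L$, and a prime $\mathfrak l_0\mid\ell$. Note that $\ell\nmid Q$. Choose
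$$\lambda=(\lambda_{\mathfrak l})\in\mathcal O_L/\ell^2=\prod_{\mathfrak l\mid\ell}\mathbb Z/\ell^2$$
with components pairwise distinct modulo $\ell$, except that $\lambda_{\sigma_0^{-1}\mathfrak l_0}=\lambda_{\mathfrak l_0}+\ell$. For $b\in(\mathcal O_L/\ell^2)^\times$, define
$$W_0(\alpha,b)=\begin{cases}\ell^{2n-2},&\alpha\in b(\lambda+\mathbb Z)\pmod{\ell^2},\\0,&\text{otherwise.}\end{cases}$$
This weight has mean $1$ in $\alpha$. Its average over $b$ is $1+O(1/\ell)$ whenever $\alpha$ is prime to $\ell$. Hence $|\operatorname{avg}_bW_0-1|$ has mean $O(1/\ell)$ over $\alpha\bmod\ell^2$.

Proposition 4.2 with $q_0=\ell^2$ now yields
$$\sum_\alpha G(\alpha)=\operatorname*{avg}_b\operatorname*{avg}_{\beta\in\mathcal B_b}\sum_\alpha G(\alpha)W_0(\alpha,b)W(\alpha,\beta)+O\big(H^n(\ell^{-1}+\ell^{2n}P^{-1/5})\big).$$
The error term is $O(H^n/\ell)$.

The product $W_0W$ is invariant under $\alpha\mapsto\alpha+\beta$. We may therefore replace $G$ in the inner sum by $\mathsf L_{Q\beta,T}G$, where $T=H^{3/4}$. The segments crossing the boundary of $H\mathcal F$ contribute $O(\ell^{2n}H^{n-1/5})$.

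Consider any other segment on which $W_0W\omega\neq0$. Both $Q\beta$ and all $\Delta_{\sigma_i}(\alpha,Q\beta)$ are smooth. Moreover
$$\Delta_\sigma(\alpha,Q\beta)\equiv Q\,b\,\sigma b\,(\sigma\lambda-\lambda)\pmod{\ell^2},$$
so $(\alpha,Q\beta)$ is $\ell$-special. Since $\omega$ is constant on the segment, Proposition 2.5 gives $\mathsf L_{Q\beta,T}G(\alpha)\ll\ell^{-\delta}$. The total weight $\sum_{|\alpha|\ll H}W_0W$ is $O(H^n(\log H)^C)$, and the proposition follows. ∎

## 5.2. Proof of Theorem 1.3

We use Vinogradov's method in the form of [FIMR13, Proposition 5.2]. Let $(c_{\mathfrak a})$ be a sequence bounded by $1$, and let $0<\vartheta,\theta<1$. Suppose that

- its sums over $N\mathfrak a\le X$, $\mathfrak d\mid\mathfrak a$ are $O(X^{1-\vartheta+\varepsilon})$, uniformly in $\mathfrak d$;
- its bilinear sums of lengths $X,Y$, with coefficients bounded by the von Mangoldt and divisor functions, are $O((X+Y)^\theta(XY)^{1-\theta+\varepsilon})$.

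Then
$$\sum_{N\mathfrak a\le X}c_{\mathfrak a}\Lambda(\mathfrak a)\ll X^{1-\frac{\vartheta\theta}{2+\theta}+\varepsilon}.$$
Propositions 5.1 and 2.3 verify both hypotheses for $c_{\mathfrak a}=[\mathfrak a]\xi(\mathfrak a)$. Prime powers and primes of degree greater than one contribute $O(X^{1/2+\varepsilon})$. Partial summation gives the theorem. ∎

## 5.3. Proof of Theorem 1.2 and the corollaries

Each $p\in\mathcal C$ has $[L:\mathbb Q]$ prime factors $\mathfrak P$ in $L$. For all large such $p$, the root of unity $z=(\frac{a_p}{\mathfrak P})_m$ has the same order as $a_p^{(p-1)/m}$ modulo $p$. By class field theory, the indicator of $p\in\mathcal C$ is a finite linear combination of values $\xi(\mathfrak P)$ of ray class characters.

Expand the indicator of the condition that $z$ has order $\nu$ in the characters $z\mapsto z^j$. By Theorem 1.3, the terms with $m\nmid jw$ contribute $O(x^{1-\delta})$.

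The remaining characters are those factoring through
$$z\longmapsto z^{m/m'}=\Big(\frac{a_p}{\mathfrak P}\Big)_{m'}.$$
Their contribution to the expansion is the average of the indicator over the fibres of this map. Each fibre has $m/m'$ elements. A fibre contains $\varphi(\nu)/\varphi(\nu')$ elements of order $\nu$ if its image has order $\nu'$, and none otherwise. This proves Theorem 1.2.

In Corollary 1.4, the case $m=5$ has $m'=1$ and is immediate. Otherwise $4\mid m$ and $m'=2$. Let $D_K$ be the discriminant of $K$. For all large split $p\equiv1\pmod4$, Weston's formula gives $(\frac{a_p}p)=(\frac{|D_K|}p)_4$; see the proof of [WZ09, Proposition 2.1]. The field $K(i,|D_K|^{1/4})$ is quadratic over $K(i)$ and non-abelian over $\mathbb Q$, so it is not contained in $L$. Hence $a_p$ is a square for half of the primes in question, and $d_m(E)=1/m$.

Corollary 1.5 follows from [WZ09, Proposition 3.3], which evaluates the right side of (1.1) for the curves $y^2=x^3-tx$, on taking $t=1$. ∎

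# 6. Some perspectives

The essential use of the hypothesis $[L:K]\le4$ is in Lemma 2.1. It lets us vary each $\Delta_{\sigma_i}$ while the earlier ones stay fixed, so that they can all be made smooth at once.

For $m=7$ and $K\ne\mathbb Q(\sqrt{-7})$, the set $S$ contains two elements of order $6$ that are not inverse to each other, and our argument does not apply. Handling a non-abelian Chebotarev condition by enlarging $L$ would also enlarge $S$, and leads to the same difficulty. Section 2 uses the degree bound only in Lemma 2.1. The missing input for general $m$ is therefore an analogue of Proposition 4.2.

# References

[FI98] J. Friedlander & H. Iwaniec, The polynomial $X^2+Y^4$ captures its primes, *Ann. of Math.* **148** (1998), 945–1040.

[FIMR13] J. Friedlander, H. Iwaniec, B. Mazur & K. Rubin, The spin of prime ideals, *Invent. math.* **193** (2013), 697–749.

[GR90] S. W. Graham & C. J. Ringrose, Lower bounds for least quadratic nonresidues, in *Analytic Number Theory*, Progr. Math. 85, Birkhäuser, 1990, 269–309.

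[GS24] B. Green & M. Sawhney, Primes of the form $p^2+nq^2$, arXiv:2410.04189.

[HB78] D. R. Heath-Brown, Hybrid bounds for Dirichlet $L$-functions, *Invent. math.* **47** (1978), 149–170.

[KM19] P. Koymans & D. Milovic, On the 16-rank of class groups of $\mathbb Q(\sqrt{-2p})$ for primes $p\equiv1\bmod4$, *IMRN* 2019, no. 23, 7406–7427.

[KM21] P. Koymans & D. Milovic, Joint distribution of spins, *Duke Math. J.* **170** (2021), 1723–1755.

[KU25] P. Koymans & P. V. Uttenthal, Elliptic curves and spin, *Math. Proc. Cambridge Philos. Soc.* **179** (2025), 519–539.

[La94] S. Lang, *Algebraic Number Theory*, 2nd edition, Springer, 1994.

[Ma20] J. Maynard, Primes represented by incomplete norm forms, *Forum Math. Pi* **8** (2020), e3.

[Ne99] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[Si94] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Springer, 1994.

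[TZ16] T. Tao & T. Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host–Kra characteristic factors, *Discrete Anal.* 2016, Paper No. 13.

[We05] T. Weston, Power residues of Fourier coefficients of modular forms, *Canad. J. Math.* **57** (2005), 1102–1120.

[WZ09] T. Weston & E. Zaurova, Power residues of Fourier coefficients of elliptic curves with complex multiplication, *Int. J. Number Theory* **5** (2009), 109–124. Numbering as in arXiv:math/0604034.
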